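\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of the growth of intensity fluctuations\\ in random waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an open random waveguide the mean intensity decays at a rate $\lambda$ and the mean square intensity at a rate $\mu$. Garnier found that the growth rate $2\lambda-\mu$ of the relative fluctuations is positive when the losses depend on the mode, and that it vanishes in a continuum limit of many modes. We derive these results from one identity and one inequality for finite matrices. The identity gives the sign of the rate and its perturbative expansions. The inequality shows that the rate is $O(1/N)$ for $N$ modes in the continuum regime, without a diffusion limit for the second moments of the powers.
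\end{abstract}

\noindent{\bf AMS subject classifications.} 35R60; 35Q60; 60J60; 15A42.

\section{Introduction}

We study a time-harmonic wave in an open waveguide whose core is weakly and randomly perturbed. Scattering redistributes the power among the $N$ guided modes and sends part of it into radiation, at a rate that depends on the mode. At long range the guided amplitudes form a diffusion process. This description goes back to coupled mode theory \cite{marcuse,dozier} and was made rigorous in \cite{kohler,gomez,gomez2}. Creamer \cite{creamer} noticed that unequal losses can make the scintillation index grow exponentially.

Garnier \cite{garnier} turned this observation into the following result (see also the review \cite{review}). If $\lambda$ and $\mu$ are the decay rates of the first and second moments of the mode powers, then the wavefield $p$ satisfies
\[
\frac{\EE|p|^4}{(\EE|p|^2)^2}\sim K e^{(2\lambda-\mu)z},\qquad z\to\infty .
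\]
Without dissipation the rate is zero and $K=2N/(N+1)$. The rate is positive when two dissipation coefficients differ, and it has explicit expansions when the dissipation or the coupling is weak. In the continuum approximation the rate vanishes and the ratio tends to the Gaussian value $2$. We give a new proof of all these statements, which are collected in Theorem~\ref{thm:main}.

In \cite{garnier} the strict positivity is read from second-order expansions of both eigenvalues in two perturbative regimes. The continuum result goes through a diffusion limit on a triangle, a Krein--Rutman argument, a reflection and a separation of variables. We replace these steps by two relations, each proved in a few lines:
\[
2\lambda-\mu=\frac{\sum_{j<l}\Gamma_{jl}(V_j-V_l)^2W_{jl}}{\sum_{j\le l}V_jV_lW_{jl}},
\qquad\qquad
\frac1\mu\le\frac1{2\lambda}+\frac\rho2 .
\]
Here $\Gamma$ is the coupling matrix, $V$ and $W$ are the positive eigenvectors for $\lambda$ and $\mu$, and $\rho$ is an effective resistance, of order $1/N$ in the continuum approximation. These relations hold for any irreducible coupling and give every claim about the rate. To treat the pointwise intensity we also bound the error in the Gaussian form of the moments, and we show that the phase-dependent moments are negligible. These two estimates are not written out in \cite{garnier}.

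The tools are classical. The identity is the spectral form of the second moment computation for the additive martingale $e^{\lambda z}\sum_jV_jP_j$, where the $P_j$ are the mode powers. These powers form a Brownian energy process with absorption, and their second moments are governed by a two-particle symmetric inclusion process \cite{gkrv}. For that process Kim and Sau \cite{ks1}, following Hermon and Salez \cite{hs}, compare both the Dirichlet form and the norm with those of a single walk. Our inequality is a comparison of this kind. Kim and Sau treat absorption in \cite{ks2}, where they identify the smallest eigenvalue over all particle numbers, whereas we compare $\mu$ with $2\lambda$. Effective resistances are used to control collisions in a different model in \cite{klippel}.

Section~\ref{sec:model} describes the effective dynamics and Section~\ref{sec:mean} treats the mean powers. The fluctuations are analyzed in Section~\ref{sec:fluct}. The phase-dependent moments are estimated in Appendix~\ref{app:cross}.

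\section{The effective dynamics of the guided modes}
\label{sec:model}

The unperturbed waveguide has a core $|x|<d/2$ of relative index $n>1$. At wavenumber $k$ it supports guided modes $\phi_j(x)$ with wavenumbers $\beta_j\in(k,nk)$, $j=0,\dots,N-1$. The index or the boundary of the core has random fluctuations of size $\eps$. At range $z/\eps^2$ the guided wavefield is
\begin{equation}
\label{eq:field}
p(x,z)=\sum_j\frac{\phi_j(x)}{\sqrt{\beta_j}}\,a_j(z)e^{i\vartheta_j},\qquad \vartheta_j=\beta_jz/\eps^2 .
\end{equation}
All our estimates are uniform in the deterministic phases $\vartheta_j$.

In the forward scattering approximation, the amplitudes converge in law as $\eps\to0$ to a diffusion \cite{kohler,gomez,gomez2}. The results of \cite{garnier} concern this diffusion, and we take it as our model. With $\partial_j=\partial/\partial a_j$ and $\Omega_j=i(a_j\partial_j-\bar a_j\bar\partial_j)$, its generator is
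\begin{align}
\mathcal L={}&\sum_{j\ne l}\Gamma_{jl}\Big(|a_l|^2\partial_j\bar\partial_j-\tfrac12a_ja_l\partial_j\partial_l-\tfrac12\bar a_j\bar a_l\bar\partial_j\bar\partial_l\Big)
-\tfrac12\sum_jB_{jj}(a_j\partial_j+\bar a_j\bar\partial_j)\nonumber\\
&+\tfrac12\sum_{j,l}\Gamma^1_{jl}\Omega_j\Omega_l+\sum_j\omega_j\Omega_j,
\qquad\qquad B=\operatorname{diag}(\Lambda_j)-\Gamma .
\label{eq:gen}
\end{align}
The matrix $\Gamma$ is symmetric, with nonnegative off-diagonal entries and zero row sums. The dissipation coefficients $\Lambda_j$ are nonnegative, $\Gamma^1$ is positive semidefinite, and the $\omega_j$ are real. As in \cite{garnier}, we assume that $\Gamma$ is irreducible. We take $N\ge2$, since the intensity is deterministic when $N=1$.

On functions of the powers $P_j=|a_j|^2$ the generator reduces to
\begin{equation}
\label{eq:genP}
\mathcal L_P=\sum_{j<l}\Gamma_{jl}P_jP_l(\partial_{P_j}-\partial_{P_l})^2-\sum_j(BP)_j\partial_{P_j}.
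\end{equation}
The total power is nonincreasing, so all moments are finite. The initial amplitudes are deterministic, and we write $\Pi=\sum_jP_j(0)>0$.

\section{Mean mode powers at long range}
\label{sec:mean}

By (\ref{eq:genP}) the vector $Q=\EE P$ equals $e^{-zB}P(0)$. Let $\lambda\le\lambda_1\le\cdots$ be the eigenvalues of $B$. By the Perron--Frobenius theorem, $\lambda$ is simple and has a unit eigenvector $V$ with positive entries. Hence
\begin{equation}
\label{eq:Q}
Q(z)=e^{-\lambda z}\big(c_VV+o(1)\big),\qquad c_V=V\cdot P(0)>0 .
\end{equation}
The quadratic form of $B$ is
\begin{equation}
\label{eq:form}
f^TBf=\sum_{j<l}\Gamma_{jl}(f_j-f_l)^2+\sum_j\Lambda_jf_j^2 .
\end{equation}
If some $\Lambda_j$ is positive, then $B$ is positive definite, and the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:rho}
f_j^2\le\rho\,f^TBf,\qquad \rho:=\max_j(B^{-1})_{jj}.
\end{equation}

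\head{Continuum approximation.}
In this regime $N\to\infty$, only neighboring modes are coupled, and only the last mode radiates. We write $\gamma_j=\Gamma_{j,j+1}$ for $j\le N-2$ and assume
\begin{equation}
\label{eq:cont}
\gamma_j\ge cN^2,\qquad N^{-2}\gamma_{\lfloor Nu\rfloor}\to\gamma_\infty(u)\quad(0<u<1),\qquad \Lambda_{N-1}/N\to\infty,
\end{equation}
where $c>0$ and $\gamma_\infty$ is smooth and positive on $[0,1]$. This makes explicit the scaling behind the diffusion limit with an absorbing end in \cite{garnier}. Remark~\ref{rem:degenerate} covers the degenerate coefficient that arises there for boundary perturbations.

The regular Sturm--Liouville problem
\[
-(\gamma_\infty\varphi')'=\lambda_\infty\varphi,\qquad\varphi'(0)=\varphi(1)=0,
\]
has simple eigenvalues. Let $\lambda_\infty>0$ be the first one and $\varphi$ its normalized eigenfunction, which is positive on $[0,1)$. The following limit is known \cite{gomez,garnier}. We prove it directly from the inverse of $B$.

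\begin{proposition}
\label{prop:mean}
In the continuum approximation, $\rho=O(1/N)$, $\lambda\to\lambda_\infty$, the gap $\lambda_1-\lambda$ has a positive limit, and $\sqrt N\,V_{\lfloor Nu\rfloor}\to\varphi(u)$ uniformly on $[0,1)$.
\end{proposition}

\begin{proof}
Summing the rows of $B$ gives
\begin{equation}
\label{eq:flux}
\gamma_j(f_j-f_{j+1})=\sum_{m\le j}(Bf)_m\quad(j\le N-2),\qquad \Lambda_{N-1}f_{N-1}=\sum_m(Bf)_m .
\end{equation}
Therefore $(B^{-1})_{jl}=1/\Lambda_{N-1}+\sum_{m=\max(j,l)}^{N-2}1/\gamma_m$, and $\rho=O(1/N)$. By dominated convergence,
\[
g_N(u,v):=N(B^{-1})_{\lfloor Nu\rfloor,\lfloor Nv\rfloor}\longrightarrow\int_{\max(u,v)}^1\frac{ds}{\gamma_\infty(s)}
\]
uniformly. The limit is the Green's function of the Sturm--Liouville problem. The integral operator with kernel $g_N$ acts as $B^{-1}$ on step functions and vanishes on their orthogonal complement. These self-adjoint operators converge in norm on $L^2(0,1)$. Hence their two largest eigenvalues converge, and $\varphi_N(u)=\sqrt N\,V_{\lfloor Nu\rfloor}$ converges to $\varphi$ in $L^2$. The convergence is uniform because $\varphi_N(u)=\lambda\int_0^1g_N(u,v)\varphi_N(v)\,dv$.
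\end{proof}

\section{Fluctuation analysis}
\label{sec:fluct}

On real symmetric $N\times N$ matrices we use the two inner products
\[
\langle X,Y\rangle=\sum_{j\le l}X_{jl}Y_{jl},\qquad \langle X,Y\rangle_F=\sum_{j,l}X_{jl}Y_{jl},
\]
with norms $\|\cdot\|$ and $\|\cdot\|_F$. Applying (\ref{eq:genP}) to a quadratic form gives $\mathcal L_P(P^TXP)=-P^T(MX)P$, where
\begin{equation}
\label{eq:M}
M=H-J,\qquad HX=BX+XB,\qquad (JX)_{jl}=\Gamma_{jl}(X_{jj}+X_{ll}-2X_{jl}).
\end{equation}
Thus $H$ describes two independent copies of the mean dynamics, and $J$ is their interaction.

View $M$ as a matrix indexed by unordered pairs $\{j,l\}$, with repetition allowed. Its diagonal entries are $B_{jj}+B_{ll}+2\Gamma_{jl}{\bf 1}_{j\ne l}$. Its other nonzero entries join $\{j,l\}$ to $\{m,l\}$, $m\ne j$, and equal $-\Gamma_{jm}(1+\delta_{jl}+\delta_{ml})$. So $M$ is symmetric for $\langle\cdot,\cdot\rangle$ and irreducible, with nonpositive off-diagonal entries. Let $\mu<\mu_1\le\cdots$ be its eigenvalues, and let $W$ be the Perron--Frobenius eigenvector, with positive entries and $\|W\|=1$.

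Put $S_{jl}=(2-\delta_{jl})\EE[P_jP_l]$. Then $\EE[P^TXP]=\langle X,S\rangle$, so $\partial_zS=-MS$ and
\begin{equation}
\label{eq:S}
S(z)=e^{-zM}S(0)=e^{-\mu z}\big(c_WW+o(1)\big),\qquad c_W=P(0)^TWP(0)>0 .
\end{equation}

\head{A formula for the growth rate.}
The matrix $VV^T$ is an eigenvector of $H$. By (\ref{eq:M}),
\begin{equation}
\label{eq:residual}
M(VV^T)=2\lambda\,VV^T-D,\qquad D_{jl}=\Gamma_{jl}(V_j-V_l)^2\ge0 .
\end{equation}

\begin{proposition}
\label{prop:identity}
We have
\begin{equation}
\label{eq:identity}
2\lambda-\mu=\frac{\langle W,D\rangle}{\langle W,VV^T\rangle}\ge0,
\end{equation}
with equality if and only if all the $\Lambda_j$ are equal.
\end{proposition}

\begin{proof}
Take the inner product of (\ref{eq:residual}) with $W$. Since $W$ has positive entries, the quotient vanishes exactly when $D=0$. By irreducibility this means that $V$ is constant. Finally $B{\bf 1}=(\Lambda_j)_j$, so the positive vector ${\bf 1}$ is an eigenvector of $B$ exactly when the $\Lambda_j$ are equal.
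\end{proof}

\head{No effective dissipation.}
If the $\Lambda_j$ vanish, or are merely equal, then $W$ is proportional to $VV^T$ by (\ref{eq:residual}). Thus
\begin{equation}
\label{eq:constant}
V_j=\frac1{\sqrt N},\qquad W_{jl}=\sqrt{\frac2{N(N+1)}} .
\end{equation}

\head{Weak effective dissipation.}
Let $\Lambda_j=\theta\Lambda_j^{(1)}$ with $\theta\to0$, and let $\bar\Lambda$ be the average of the $\Lambda^{(1)}_j$. Eigenvectors of simple eigenvalues depend smoothly on $\theta$. So $W$ differs from (\ref{eq:constant}) by $O(\theta)$, and $BV=\lambda V$ gives
\[
\sqrt N\,V_j=1-\theta h_j+O(\theta^2),\qquad -(\Gamma h)_j=\Lambda_j^{(1)}-\bar\Lambda,\qquad \sum_jh_j=0 .
\]
Substituting in (\ref{eq:identity}), we obtain
\begin{equation}
\label{eq:weakdiss}
2\lambda-\mu=\frac{2\theta^2}{N(N+1)}\sum_{j<l}\Gamma_{jl}(h_j-h_l)^2+O(\theta^3).
\end{equation}
If all the off-diagonal entries of $\Gamma$ equal $\Gamma_0$, then $h_j=(\Lambda^{(1)}_j-\bar\Lambda)/(N\Gamma_0)$. The leading term becomes
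\[
\frac{2\theta^2}{N^2(N+1)\Gamma_0}\sum_j(\Lambda_j^{(1)}-\bar\Lambda)^2,
\]
which is the formula of \cite{garnier}.

\head{Weak coupling.}
Let $\Gamma=\theta\Gamma^{(1)}$ with $\theta\to0$, and suppose that $\Lambda_j$ has a unique minimum at $j=\star$. The first eigenvalues are again simple at $\theta=0$, so $V=e_\star+O(\theta)$ and $W=e_\star e_\star^T+O(\theta)$. For $j\ne\star$, row $\{j,\star\}$ of $MW=\mu W$ and the definition of $D$ give
\[
W_{j\star}=\frac{2\theta\Gamma^{(1)}_{j\star}}{\Lambda_j-\Lambda_\star}+O(\theta^2),\qquad D_{j\star}=\theta\Gamma^{(1)}_{j\star}+O(\theta^2).
\]
The other entries of $D$ are $O(\theta^3)$. Hence (\ref{eq:identity}) yields
\begin{equation}
\label{eq:weakcoup}
2\lambda-\mu=2\theta^2\sum_{j\ne\star}\frac{(\Gamma^{(1)}_{j\star})^2}{\Lambda_j-\Lambda_\star}+O(\theta^3).
\end{equation}

\head{An upper bound for the growth rate.}
The interaction increases the quadratic form. It can lower the eigenvalues only through the extra weight that $2\|X\|^2$ gives to the diagonal of $X$, and this weight is controlled by $\rho$.

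\begin{proposition}
\label{prop:bound}
If some $\Lambda_j$ is positive, then
\begin{equation}
\label{eq:bound}
\frac1\mu\le\frac1{2\lambda}+\frac\rho2,\qquad \frac1{\mu_1}\le\frac1{\lambda+\lambda_1}+\frac\rho2 .
\end{equation}
In particular $0\le2\lambda-\mu\le2\rho\lambda^2$.
\end{proposition}

\begin{proof}
By (\ref{eq:M}),
\[
\langle X,JX\rangle_F=2\sum_{j\ne l}\Gamma_{jl}X_{jl}(X_{jj}-X_{jl}),\qquad
(MX)_{jj}=2\Lambda_jX_{jj}+2\sum_{l:\,l\ne j}\Gamma_{jl}(X_{jj}-X_{jl}).
\]
Since $2\langle X,Y\rangle=\langle X,Y\rangle_F+\sum_jX_{jj}Y_{jj}$, it follows that
\[
2\langle X,MX\rangle=\langle X,HX\rangle_F+2\sum_{j\ne l}\Gamma_{jl}(X_{jj}-X_{jl})^2+2\sum_j\Lambda_jX_{jj}^2\ \ge\ \langle X,HX\rangle_F .
\]
Applying (\ref{eq:rho}) to each column of $X$ gives $\sum_jX_{jj}^2\le\rho\tr(XBX)=\frac\rho2\langle X,HX\rangle_F$. Therefore, for $X\neq0$,
\[
\frac{\|X\|^2}{\langle X,MX\rangle}\le\frac{\|X\|_F^2+\sum_jX_{jj}^2}{\langle X,HX\rangle_F}\le\frac{\|X\|_F^2}{\langle X,HX\rangle_F}+\frac\rho2 .
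\]
Write $X$ in an eigenbasis of $B$. The last quotient is at most $1/(2\lambda)$, and it is at most $1/(\lambda+\lambda_1)$ on the hyperplane $V^TXV=0$. The min-max principle gives (\ref{eq:bound}). The first inequality reads $2\lambda-\mu\le\rho\lambda\mu$, and $\mu\le2\lambda$ by Proposition~\ref{prop:identity}.
\end{proof}

\head{Continuum approximation.}
Propositions~\ref{prop:mean} and~\ref{prop:bound} give at once the following result.

\begin{corollary}
\label{cor:cont}
In the continuum approximation, $2\lambda-\mu=O(1/N)$, so that $\mu\to2\lambda_\infty$. Moreover, there is $\kappa>0$ such that $\lambda_1\ge\lambda+\kappa$ and $\mu_1\ge2\lambda+\kappa$ for large $N$.
\end{corollary}

\begin{remark}
\label{rem:degenerate}
For boundary perturbations, the coefficient $\gamma_\infty$ computed in \cite{garnier} vanishes like $u^4$ at $0$. The conclusion about the rate is then immediate. Assume that $N^{-2}\gamma_{\lfloor Nu\rfloor}\to\gamma_\infty(u)$ locally uniformly on $(0,1)$. Test (\ref{eq:form}) with $f_j=f(j/(\tau N))$, where $f$ is a smooth bump supported in $(1,2)$. This gives $\limsup_N\lambda=O(\tau^2)$ for every small $\tau$. Hence $\lambda\to0$, and $0\le\mu\le2\lambda$ shows again that $2\lambda-\mu\to0$. In this case the limit problem has no first eigenfunction, so there is no profile $\varphi$ to describe.
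\end{remark}

\begin{remark}
In \cite{garnier} the limit of $\mu$ is expressed as the infimum of $\iint\gamma_\infty(u)(\partial_u\psi)^2+\gamma_\infty(v)(\partial_v\psi)^2$ over normalized functions on $\{0<u<v<1\}$ that vanish at $v=1$, with Neumann conditions on the other sides. We do not need this formula, but it follows from Corollary~\ref{cor:cont}. Indeed, extending $\psi$ symmetrically and using the variational definition of $\lambda_\infty$ in each variable bounds the infimum below by $2\lambda_\infty$. The function $\sqrt2\,\varphi(u)\varphi(v)$ attains this value.
\end{remark}

This completes the analysis of the rate. To find the individual moments we use one more matrix inequality.

\begin{lemma}
\label{lem:sup}
If some $\Lambda_j$ is positive, then $\max_{j,l}|X_{jl}|\le3\rho\|MX\|$ for every symmetric $X$.
\end{lemma}

\begin{proof}
Let $\xi=\|B^{1/2}XB^{1/2}\|_F$. In an eigenbasis of $B$, the arithmetic-geometric mean inequality gives $\|HX\|_F\ge2\xi$. By (\ref{eq:form}), $B=\sum_yyy^T$, where $y$ runs over the vectors $\sqrt{\Gamma_{jl}}(e_j-e_l)$, $j<l$, and $\sqrt{\Lambda_j}e_j$. For the vectors of the first kind, $y^TXy=(JX)_{jl}$. Hence
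\[
\xi^2=\tr(BXBX)=\sum_{y,y'}(y^TXy')^2\ge\tfrac12\|JX\|_F^2 .
\]
It follows that $(2-\sqrt2)\xi\le\|MX\|_F\le\sqrt2\|MX\|$, so $\xi\le3\|MX\|$. Finally $|X_{jl}|\le\rho\,\xi$, because the vectors $B^{-1/2}e_j$ have squared length at most $\rho$.
\end{proof}

\begin{proposition}
\label{prop:profile}
In the continuum approximation, for large $N$ and uniformly in $j$, $l$, $z\ge1$ and $P(0)$,
\begin{align*}
\EE[P_j(z)]&=e^{-\lambda z}\Big[c_VV_j+O\big(\Pi N^{-1}e^{-\kappa z}\big)\Big],\\
\EE[P_j(z)P_l(z)]&=e^{-\mu z}\Big[(1+\delta_{jl})c_V^2V_jV_l+O\big(\Pi^2N^{-2}(N^{-1/2}+e^{-\kappa z})\big)\Big].
\end{align*}
\end{proposition}

\begin{proof}
By (\ref{eq:flux}), $D_{j,j+1}=\lambda^2(\sum_{m\le j}V_m)^2/\gamma_j=O(1/N)$. Thus $\|D\|=O(N^{-1/2})$. Write $VV^T=\chi W+Y$ with $\chi>0$ and $\langle Y,W\rangle=0$. By (\ref{eq:residual}), $(M-2\lambda)Y$ is the projection of $-D$ on $W^\perp$, where $M\ge2\lambda+\kappa$. So $\|Y\|$ and $\|MY\|$ are $O(N^{-1/2})$, and Lemma~\ref{lem:sup} gives $Y_{jl}=O(N^{-3/2})$. Since $V_j=O(N^{-1/2})$, we have
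\[
\chi^2=\tfrac12\Big(1+\sum_jV_j^4\Big)-\|Y\|^2=\tfrac12+O(1/N).
\]
Therefore
\begin{equation}
\label{eq:W}
W_{jl}=\sqrt2\,V_jV_l+O(N^{-3/2}),\qquad c_W=\sqrt2\,c_V^2+O(\Pi^2N^{-3/2}).
\end{equation}

Let $F$ be equal to $e^{-zM}$ on $W^\perp$ and to zero on $W$. By Lemma~\ref{lem:sup}, each row and each column of the symmetric matrix $M^{-1}$ has norm at most $3\rho$. So, for $z\ge1$, each entry of $F=M^{-1}(M^2F)M^{-1}$ is bounded by
\[
9\rho^2\sup_{t\ge\mu+\kappa}t^2e^{-tz}=O\big(N^{-2}e^{-(\mu+\kappa)z}\big).
\]
We have $S(z)=e^{-\mu z}c_WW+FS(0)$ and $\sum_{j\le l}S_{jl}(0)=\Pi^2$. Together with (\ref{eq:W}), this proves the second formula. In the same way, factoring out $B^{-1/2}$ on both sides shows that the entries of $e^{-zB}-e^{-\lambda z}VV^T$ are bounded by $\rho\sup_{t\ge\lambda+\kappa}te^{-tz}$. This proves the first formula.
\end{proof}

\head{Growth of the intensity fluctuations.}
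Fix the receiver position $x$ and put $w_j=\phi_j(x)^2/\beta_j$. We have $w\ne0$ because $\phi_0$ has no zero.

\begin{theorem}
\label{thm:main}
{\rm(i)} For fixed $N$, as $z\to\infty$,
\[
\frac{\EE|p(x,z)|^4}{(\EE|p(x,z)|^2)^2}=Ke^{(2\lambda-\mu)z}\big(1+o(1)\big),\qquad K=\frac{c_W\,w^TWw}{c_V^2\,(V\cdot w)^2}>0 .
\]
The rate $2\lambda-\mu$ is positive if two of the $\Lambda_j$ differ. Otherwise it is zero and $K=2N/(N+1)$. For weak dissipation the rate is given by {\rm(\ref{eq:weakdiss})} and $K=2N/(N+1)+O(\theta)$. For weak coupling the rate is given by {\rm(\ref{eq:weakcoup})}.

{\rm(ii)} In the continuum approximation, $\lambda\to\lambda_\infty$, $\mu\to2\lambda_\infty$ and $2\lambda-\mu=O(1/N)$. Suppose also that, for some fixed $u_0<1$, the modes $j\le u_0N$ carry at least a fixed fraction of each of the sums $\sum_jP_j(0)$ and $\sum_jw_j$. Then, for large $N$ and $z$,
\[
\frac{\EE|p(x,z)|^4}{(\EE|p(x,z)|^2)^2}=2e^{(2\lambda-\mu)z}\Big(1+O\big(N^{-1/2}+e^{-\kappa z}\big)\Big).
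\]
In particular the ratio tends to $2$, and the scintillation index to $1$, when $z\to\infty$ and $z/N\to0$.
\end{theorem}

\begin{proof}
Expanding (\ref{eq:field}) gives
\[
\EE|p|^2=w\cdot Q+\cdots,\qquad \EE|p|^4=w^TSw+\cdots,
\]
where the dots are linear combinations of the cross moments of Lemma~\ref{lem:cross}. For fixed $N$ these are $o(e^{-\lambda z})$ and $o(e^{-\mu z})$, respectively. So (i) follows from (\ref{eq:Q}), (\ref{eq:S}), Proposition~\ref{prop:identity} and (\ref{eq:constant})--(\ref{eq:weakcoup}).

The first claim of (ii) is Proposition~\ref{prop:mean} and Corollary~\ref{cor:cont}. Since $\varphi>0$ on $[0,u_0]$, the additional hypothesis gives $c_V(V\cdot w)\ge c'\Pi N^{-1}\sum_jw_j$ with $c'>0$. By Proposition~\ref{prop:profile},
\begin{align*}
w\cdot Q&=e^{-\lambda z}c_V(V\cdot w)\big(1+O(e^{-\kappa z})\big),\\
w^TSw&=2e^{-\mu z}c_V^2(V\cdot w)^2\big(1+O(N^{-1/2}+e^{-\kappa z})\big).
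\end{align*}
There are at most $N^4$ cross terms, and $|\Gamma_{jj}|\ge cN^2$ for every $j$. By Lemma~\ref{lem:cross}, their relative contribution is $O(N^6e^{2\lambda z-cN^2z/2})$. This is $O(e^{-\kappa z})$ for $z\ge1$ and large $N$.
\end{proof}

\begin{remark}
The last limit requires a restriction on $z$, since by (i) the ratio diverges for each fixed $N$.

The additional hypothesis in (ii) holds for a point source and a receiver at fixed positions inside the core, as $k\to\infty$. For a point source at $x_{\rm s}$, $P_j(0)$ is proportional to $\beta_j\phi_j(x_{\rm s})^2$. In the core the classical slab modes \cite{marcuse} satisfy
\[
\phi_j(x)^2=A_j^2\cos^2\Big(\frac{\sigma_jx}d-\frac{j\pi}2\Big),\qquad \sigma_j=(j+1)\pi-2\arcsin\frac{\sigma_j}{kd\sqrt{n^2-1}},
\]
where $A_j^2d$ is bounded above, and is bounded below for $j\le N/2$. For such $j$, consecutive phases differ by $\pi(x/d-1/2)+O(1/N)$, which stays away from $\pi\mathbb Z$. Hence $\phi_j(x)^2+\phi_{j+1}(x)^2$ is bounded below, and we can take $u_0=1/2$.
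\end{remark}

\section{Conclusion}

We have obtained the growth law of \cite{garnier} by comparing the second moments of the mode powers with two independent copies of the mean dynamics. The growth rate is a positively weighted sum of squared differences of the mean power profile. It is at most $2\rho\lambda^2$ for every irreducible coupling matrix. In the continuum approximation the Gaussian value of the scintillation index therefore holds at ranges $1\ll z\ll N$.

\appendix
\section{Decay of the cross moments}
\label{app:cross}

\begin{lemma}
\label{lem:cross}
For $j\ne l$, and for distinct unordered pairs $\{j,l\}\ne\{m,q\}$, respectively,
\[
\EE[a_j\bar a_l]=o(e^{-\lambda z}),\qquad \EE[a_ja_l\bar a_m\bar a_q]=o(e^{-\mu z})\qquad(z\to\infty).
\]
These moments are also bounded in modulus by $\Pi e^{-\eta_0z}$ and $2\Pi^2e^{-\eta_0z}$, where $\eta_0=\frac12\min_j|\Gamma_{jj}|$.
\end{lemma}

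\begin{proof}
For multi-indices $\alpha,\nu\in\NN^N$, put $T_{\alpha\nu}=\EE[a^\alpha\bar a^\nu]$ and $\alpha^{jl}=\alpha-e_j+e_l$. Terms with $\alpha_j=0$ are omitted below. By (\ref{eq:gen}),
\begin{equation}
\label{eq:T}
\partial_zT_{\alpha\nu}=-b_{\alpha\nu}T_{\alpha\nu}+\sum_{j\ne l}\Gamma_{jl}\alpha_j\nu_jT_{\alpha^{jl}\nu^{jl}},
\end{equation}
where
\[
\operatorname{Re}b_{\alpha\nu}=\tfrac12(b_\alpha+b_\nu)+\tfrac12(\alpha-\nu)^T\Gamma^1(\alpha-\nu)\ge\tfrac12(b_\alpha+b_\nu),\qquad
b_\alpha=\sum_jB_{jj}\alpha_j+\sum_{j\ne l}\Gamma_{jl}\alpha_j\alpha_l .
\]
For $\alpha=e_j\ne\nu=e_l$ the sum in (\ref{eq:T}) vanishes, so $|\EE[a_j\bar a_l]|\le\Pi e^{-(B_{jj}+B_{ll})z/2}$. We have $B_{jj}\ge|\Gamma_{jj}|$, and $B_{jj}>\lambda$ because $e_j$ is not proportional to $V$. This proves both claims in degree one.

Identify the multi-indices of degree two with unordered pairs. Suppose that $X$ has positive entries and that $MX\ge sX$ entrywise. Put $r_\alpha=\alpha!\,X_\alpha$ and
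\[
t_{\alpha j}=\sum_{l:\,l\ne j}\Gamma_{jl}\alpha_j^2\frac{r_{\alpha^{jl}}}{r_\alpha}
=\sum_{l:\,l\ne j}\Gamma_{jl}\alpha_j(\alpha_l+1)\frac{X_{\alpha^{jl}}}{X_\alpha},
\qquad \eta=\tfrac12\min_{\alpha,\,j:\ \alpha_j>0}t_{\alpha j}>0 .
\]
By the entries of $M$ listed in Section~\ref{sec:fluct}, the inequality $MX\ge sX$ reads $\sum_jt_{\alpha j}\le b_\alpha-s$.

The quantities $y_{\alpha\nu}=T_{\alpha\nu}/\sqrt{r_\alpha r_\nu}$ with $\alpha\ne\nu$ solve a closed system $\partial_zy=Cy$. By the arithmetic-geometric mean inequality, the off-diagonal entries of row $(\alpha,\nu)$ of $C$, which are nonnegative, have sum at most
\[
\tfrac12\sum_{j:\ \alpha_j\nu_j>0}(t_{\alpha j}+t_{\nu j})\le\tfrac12(b_\alpha+b_\nu)-s-\eta .
\]
The gain $\eta$ appears because distinct multi-indices of degree two have distinct supports, so at least one positive term is missing on the left. Thus $\|I+\tau C\|_\infty\le1-(s+\eta)\tau+O(\tau^2)$ as $\tau\downarrow0$, and
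\[
\|y(z)\|_\infty\le e^{-(s+\eta)z}\|y(0)\|_\infty .
\]
The choice $X=W$, $s=\mu$ gives the first claim. For the second, take $X_{jl}\equiv1$, for which $(MX)_{jl}=\Lambda_j+\Lambda_l\ge0$. Then $s=0$, $r_\alpha\in\{1,2\}$, $\eta\ge\eta_0$ and $\|y(0)\|_\infty\le\Pi^2$.
\end{proof}

\end{document}
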